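\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyl}{\mathcal{C}_r}
\newcommand{\Sob}{\mathcal{H}^1}
\newcommand{\Ht}{\widetilde{H^r}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Veff}{V_{\mathrm{eff}}^r}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\textbf{\large A short proof of the one-dimensional reduction\\
for excitons in carbon nanotubes}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cornean, Duclos and Ricaud showed that the bound state energies of the
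Coulomb Hamiltonian on a cylinder of small radius $r$ are close to those of
a solvable operator on the line. We derive their theorem from one elementary
inequality between quadratic forms and the min-max principle. The proof
gives the error bound $\mathcal{O}(r^{1/2}\ln^2 r)$, uniformly in the index
of the eigenvalue. It also shows that the original statement needs a small
correction when the energy window ends exactly at a hydrogen level.
\end{abstract}

\tableofcontents

\section{Introduction}

Light absorbed by a semiconducting carbon nanotube can create a bound
electron-hole pair, called an exciton. The thinner the tube, the more
strongly the pair is bound. In the effective mass model \cite{Ped}, its
relative motion is governed by a Schr\"odinger operator $\Ht$ with an
attractive Coulomb potential on a cylinder of radius $r$.

Cornean, Duclos and Ricaud \cite[Theorem 5.1]{CDR}, continuing \cite{CDP},
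proved that for small $r$ the bottom of the spectrum of $\Ht$ is reproduced
by an operator $H_C$ on the line. This operator is a one-dimensional
hydrogen atom \cite{L} with a point interaction of strength $2\ln r$. Theirs
is the only complete proof we know; the later account \cite{CPR} refers back
to it. It has four stages:
\begin{enumerate}
\item Expand the transverse average of the potential, using an auxiliary
potential and several splittings of the domain of integration;
\item Find the boundary condition of $H_C$ at the origin and solve the
eigenvalue equation with Whittaker functions;
\item Write $\Ht$ as an infinite matrix in the transverse modes, and control
its off-diagonal part through the decay of Fourier coefficients,
Hilbert--Schmidt bounds and the Schur--Holmgren test;
\item Compare resolvents twice, and pass to Riesz projections.
\end{enumerate}

We compare $\Ht$ directly with $H_C-\frac12\partial_y^2$, where $y$ is the
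transverse variable. This operator lives on the same cylinder, has the same
form domain, and its variables separate. The two quadratic forms differ by
at most $\int w(x)|\psi||\nabla\psi|$, where $w$ depends only on the
longitudinal variable and $\|w\|_{L^2(\R)}=\mathcal{O}(\sqrt r)$. The
one-dimensional Sobolev inequality and the min-max principle then compare
all eigenvalues at once. This replaces stages 1, 3 and 4. Stage 2 is
replaced by a rank one argument based on the ordinary hydrogen atom. No
result of \cite{CDR} is used.

One point about the statement should be made now. The theorem compares the
two spectra in a closed energy window. If the upper end of the window is one
of the numbers $-1/(2n^2)$, it is false as written in \cite{CDR}: $H_C$ has
an eigenvalue at the endpoint, and the matching eigenvalue of $\Ht$ lies
just outside. We prove the original statement for every other window. For
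the exceptional ones we prove it with the endpoint for $\Ht$ moved by the
error bound.

Several ingredients come from earlier work. The integration by parts in
Lemma \ref{parts} is made in \cite[Lemma 3.6]{CDR} for the single value
$\rho=2r$; we make it for every chord length $\rho$ and average. The
exponent $1/2$ for the averaged potential is indicated in a remark of
\cite{CDR}, by the Fourier method of \cite{BD}. Treating the transverse
variable as a parameter, with errors of the form
$\|\psi\|^{1/2}\|\psi'\|^{3/2}$, is familiar from atoms in strong magnetic
fields \cite[Section 2]{BSY}. Estimating a singular potential through a
primitive is a standard device \cite{SS,HM,MV}, and the rank one argument is
the usual Aronszajn--Krein computation \cite{S}. What we add is the direct
comparison in Proposition \ref{forms} and the analysis of the endpoints.

\section{The model and the tools}

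\subsection{The two quadratic forms}

Let $0<r\le1$ and $\cyl=\R\times rS^1$, with coordinates $x\in\R$ and
$y\in[-\pi r,\pi r]$. Integrals in $y$ are always over the whole circle. The
Coulomb potential is
\begin{equation}
V_r(x,y)=\frac{1}{\sqrt{x^2+\rho(y)^2}},\qquad
\rho(y)=2r\Big|\sin\frac{y}{2r}\Big|.
\end{equation}
The chord length $\rho$ satisfies
\begin{equation}\label{chord}
\frac{2|y|}{\pi}\le\rho(y)\le 2r,\qquad
\frac{1}{2\pi r}\int\ln\rho(y)\,dy=\ln r,
\end{equation}
the last identity being Euler's integral $\int_0^\pi\ln(2\sin s)\,ds=0$.

Sesquilinear forms are antilinear in the first argument, and
$t[f]:=t(f,f)$. The operator $\Ht$ in $L^2(\cyl)$ is defined by the closure
of
\begin{equation}\label{tH}
\tilde t[\psi]=\frac12\|\nabla\psi\|^2-\int_{\cyl}V_r|\psi|^2,
\end{equation}
given first on the space $\mathcal{E}$ of smooth functions which decrease
rapidly in $x$ together with all their derivatives. The operator $H_C$ in
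$L^2(\R)$ is defined by the closure of
\begin{align}
t_C[f]&=\frac12\|f'\|^2+2\ln r\,|f(0)|^2-C_0[f],\label{tC}\\
C_0[f]&=-\int_\R\sgn(x)\ln|2x|\,(|f|^2)'(x)\,dx,
\end{align}
given first on $\mathcal{S}(\R)$. These are the definitions of \cite{CDR}.
Our estimates will show that both closures exist, with domains $\Sob(\cyl)$
and $\Sob(\R)$.

Both forms are invariant under $x\mapsto-x$, so each operator splits into an
even sector ($p=+$) and an odd sector ($p=-$). Parity refers to $x$ unless
stated otherwise.

\subsection{Standard facts}

We use three textbook results.

\begin{enumerate}
\item \emph{The KLMN theorem} \cite[Theorem X.17]{RS}. Adding to a closed
non-negative form a symmetric form of relative bound less than one gives a
closed semibounded form on the same domain.

\item \emph{The min-max principle} \cite[Section 4.5]{D}. The $j$th min-max
value of a closed semibounded form $t$ is the infimum of
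$\max\{t[f]:f\in M,\ \|f\|=1\}$ over the $j$-dimensional subspaces $M$ of
its domain. These values form a non-decreasing sequence. The spectrum
strictly below its limit consists of eigenvalues, and is listed with
multiplicity by the min-max values strictly below that limit.

\item \emph{The $s$-states of hydrogen} \cite[Chapter 10]{T}. The negative
spectrum associated with the form
$\int_0^\infty(\frac12|u'|^2-|u|^2/x)\,dx$ on $\Sob_0(0,\infty)$ consists of
the simple eigenvalues
\begin{equation}
e_n=-\frac{1}{2n^2},\qquad n\ge1.
\end{equation}
The eigenfunctions are $u_n(x)=xP_n(x)e^{-x/n}$, where $P_n$ is a real
polynomial with $P_n(0)=1$.
\end{enumerate}

We denote the min-max values of $H_C$ in the two sectors by
\[
E_0^+\le E_1^+\le E_2^+\le\dots\qquad\text{and}\qquad
E_1^-\le E_2^-\le\dots,
\]
and those of $\Ht$ by $\Et_n^\pm$. Note that the even sequences start at
$n=0$.

Integrating $(|f|^2)'$ from both ends of the line gives the Sobolev
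inequality
\begin{equation}\label{sobolev}
\sup_x|f(x)|^2\le\int_\R|f||f'|\le\|f\|\,\|f'\|,\qquad f\in\Sob(\R).
\end{equation}
We need the following consequence.

\begin{lemma}\label{weight}
If $w\in L^2(\R)$ and $\psi\in\Sob(\cyl)$, then
\[
\int_{\cyl}|w(x)|\,|\psi|\,|\nabla\psi|
\le\|w\|_{L^2(\R)}\|\psi\|^{1/2}\|\nabla\psi\|^{3/2}.
\]
The same holds with $\R$ in place of $\cyl$.
\end{lemma}

\begin{proof}
Applying \eqref{sobolev} at fixed $y$ gives
\[
\|w\psi\|^2\le\|w\|_{L^2(\R)}^2\int_{\cyl}|\psi||\partial_x\psi|
\le\|w\|_{L^2(\R)}^2\|\psi\|\,\|\nabla\psi\|.
\]
Now use the Cauchy--Schwarz inequality. On $\R$, omit the variable $y$.
\end{proof}

\section{Spectral analysis of $H_C$}

\subsection{An identity for $C_0$}

Define
\[
h(s):=\arsinh s-\sgn(s)\ln|2s|=\sgn(s)\ln\frac{1+\sqrt{1+s^{-2}}}{2}.
\]
This function is logarithmic at $0$ and $\mathcal{O}(s^{-2})$ at infinity,
so $h\in L^2(\R)$. For $\rho>0$ put $h_\rho(x):=h(x/\rho)$; then
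$\|h_\rho\|=\sqrt\rho\,\|h\|$.

\begin{lemma}\label{parts}
The form $C_0$ extends continuously to $\Sob(\R)$. For every $\rho>0$ and
$f\in\Sob(\R)$,
\begin{equation}\label{identity}
\int_\R\frac{|f(x)|^2}{\sqrt{x^2+\rho^2}}\,dx
=C_0[f]-2\ln\rho\,|f(0)|^2-\int_\R h_\rho\,(|f|^2)'\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\mathcal{S}(\R)$, integrate by parts using the primitive
\[
\arsinh(x/\rho)=\sgn(x)\ln|2x|-\sgn(x)\ln\rho+h_\rho(x)
\]
of $(x^2+\rho^2)^{-1/2}$, and note that
$\int\sgn(x)(|f|^2)'=-2|f(0)|^2$. By \eqref{sobolev} and Lemma \ref{weight},
all terms of \eqref{identity} other than $C_0[f]$ are continuous on
$\Sob(\R)$. Hence so is $C_0$, and the identity extends.
\end{proof}

\begin{corollary}\label{closed}
{\rm (i)}. There is a numerical constant $K$ such that, with
$\Lambda_r:=K(1+\ln^2r)$,
\begin{equation}\label{coercive}
\Big|t_C[f]-\frac12\|f'\|^2\Big|\le\frac14\|f'\|^2+\Lambda_r\|f\|^2.
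\end{equation}
In particular $t_C$ is closed on $\Sob(\R)$, and $H_C\ge-\Lambda_r$.

{\rm (ii)}. If $f,g\in\Sob(\R)$ and $f(0)=0$, then
$C_0(g,f)=\int_\R\overline{g}f\,|x|^{-1}dx$.
\end{corollary}

\begin{proof}
(i). By \eqref{sobolev}, \eqref{identity} with $\rho=1$, and Lemma
\ref{weight}, the left side of \eqref{coercive} is at most
\[
2|\ln r|\,\|f\|\|f'\|+\|f\|^2+2\|h\|\,\|f\|^{1/2}\|f'\|^{3/2}.
\]
Apply Young's inequality, and then the KLMN theorem.

(ii). Polarize \eqref{identity}. The term with $\ln\rho$ vanishes, and the
last term tends to zero as $\rho\to0$. On the left we use dominated
convergence, since $f/x\in L^2(\R)$ by Hardy's inequality.
\end{proof}

\subsection{The negative eigenvalues of $H_C$}

\begin{proposition}\label{spectrum}
{\rm (i)}. For all $r\le1$ and $n\ge1$,
\begin{equation}\label{interlace}
E_{n-1}^+\le E_n^-=e_n\le E_n^+.
\end{equation}
Thus the $E_n^\pm$ are negative, tend to $0$ as $n\to\infty$, and make up
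the negative spectrum of $H_C$.

{\rm (ii)}. $E_0^+\to-\infty$ as $r\to0$.

{\rm (iii)}. For each $n\ge1$ there is $\gamma_n>0$ such that, as $r\to0$,
\[
E_n^+=e_n+\frac{\gamma_n}{|\ln r|}+\mathcal{O}(|\ln r|^{-2}).
\]
\end{proposition}

\begin{proof}
(i). Consider either the odd functions, or the even functions which vanish
at $0$. By Corollary \ref{closed}(ii), restriction to $(0,\infty)$
identifies the Rayleigh quotient of $t_C$ on each of these spaces with that
of hydrogen. This gives $E_n^-=e_n$ and $E_{n-1}^+\le e_n$. Every
$(n+1)$-dimensional space of even functions has an $n$-dimensional subspace
on which $f(0)=0$, so $E_n^+\ge e_n$.

(ii). Insert in \eqref{tC} a fixed even function with $f(0)\neq0$.

(iii). We work in the even sector. Let $t$ and $T$ denote $t_C$ and $H_C$ at
$r=1$, so that $t_C[f]=t[f]-2|\ln r|\,|f(0)|^2$. Put $\phi(x):=u_n(|x|)$.
The derivative of $\phi$ jumps by $2$ at the origin. Hence Corollary
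\ref{closed}(ii) and an integration by parts on each half-line give
\begin{equation}\label{green}
t(g,\phi)-e_n\langle g,\phi\rangle=-\overline{g(0)}
\qquad\text{for all even }g\in\Sob(\R).
\end{equation}
If $Tg=e_ng$, then \eqref{green} forces $g(0)=0$. So $g$ solves the hydrogen
eigenvalue problem on $(0,\infty)$, and is a multiple of $\phi$. But
\eqref{green} also shows that $\phi$ is not an eigenfunction of $T$ for
$e_n$, so $g=0$. The negative spectrum of $T$ is discrete by (i), and
therefore $e_n\notin\sigma(T)$.

For real $E$ near $e_n$ define $v:=(T-E)^{-1}\phi$ and
$\phi_E:=\phi+(E-e_n)v$. Taking $g=v$ in \eqref{green} gives
\[
-\phi_E(0)=(E-e_n)\|\phi\|^2+(E-e_n)^2\langle\phi,(T-E)^{-1}\phi\rangle
=:F(E).
\]
By \eqref{green} again,
$t(g,\phi_E)-E\langle g,\phi_E\rangle=-\overline{g(0)}$, and so
\[
t_C(g,\phi_E)-E\langle g,\phi_E\rangle
=\big(2|\ln r|\,F(E)-1\big)\,\overline{g(0)}.
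\]
Thus $\phi_E$ is an eigenfunction of $H_C$ when $F(E)=1/(2|\ln r|)$. The
function $F$ is real analytic, $F(e_n)=0$ and $F'(e_n)=\|\phi\|^2$. For
small $r$ this equation therefore has a root with the stated expansion,
where $\gamma_n=1/(2\|\phi\|^2)$. The root lies in $(e_n,e_{n+1})$, so it
equals $E_n^+$ by \eqref{interlace}.
\end{proof}

\section{Reduction of $\Ht$ to $H_C$}

\subsection{Comparison of the quadratic forms}

On $\Sob(\cyl)$ define
\begin{equation}
t_\sep[\psi]:=\int t_C[\psi(\cdot,y)]\,dy+\frac12\|\partial_y\psi\|^2.
\end{equation}
Integrating \eqref{coercive} over $y$ gives
\begin{equation}\label{coercive2}
\Big|t_\sep[\psi]-\frac12\|\nabla\psi\|^2\Big|
\le\frac14\|\nabla\psi\|^2+\Lambda_r\|\psi\|^2,
\end{equation}
so $t_\sep$ is closed. Expansion in Fourier series in $y$ identifies its
operator with
\begin{equation}\label{directsum}
\bigoplus_{k\in\Z}\Big(H_C+\frac{k^2}{2r^2}\Big).
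\end{equation}
The next estimate is the central step of the proof.

\begin{proposition}\label{forms}
There is a numerical constant $\kappa$ such that for all $r\le1$ and
$\psi\in\Sob(\cyl)$,
\begin{equation}\label{main}
\big|\tilde t[\psi]-t_\sep[\psi]\big|
\le\kappa\sqrt r\,\|\psi\|^{1/2}\|\nabla\psi\|^{3/2}.
\end{equation}
The form \eqref{tH} is closed and semibounded on $\Sob(\cyl)$, with core
$\mathcal{E}$.
\end{proposition}

\begin{proof}
Put
\[
m(x):=\int V_r(x,y)\,dy,\qquad \Veff:=\frac{m}{2\pi r},\qquad
w:=\frac{1}{2\pi r}\int h_{\rho(y)}\,dy.
\]
Since $\int_\R(x^2+\rho^2)^{-1}dx=\pi/\rho$, Minkowski's inequality and
\eqref{chord} give
\begin{equation}\label{norms}
\|m\|_{L^2(\R)}\le\int\sqrt{\frac{\pi}{\rho(y)}}\,dy\le(2\pi)^{3/2}\sqrt r,
\qquad \|w\|_{L^2(\R)}\le\sqrt{2r}\,\|h\|.
\end{equation}
For a fixed $f$, set $\rho=\rho(y)$ in \eqref{identity} and average over the
circle. By \eqref{chord},
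\[
\int_\R\Veff|f|^2=C_0[f]-2\ln r\,|f(0)|^2-\int_\R w\,(|f|^2)'.
\]
Let $\psi\in\mathcal{E}$. Apply this to $f=\psi(\cdot,y)$ and integrate over
$y$:
\begin{equation}\label{difference}
t_\sep[\psi]-\tilde t[\psi]
=\int_{\cyl}(V_r-\Veff)|\psi|^2-\int_{\cyl}w\,\partial_x|\psi|^2.
\end{equation}
Fix $x\neq0$, and let $\nu(x)$ be the mean of $|\psi(x,\cdot)|^2$. A
function on a circle differs from its mean by at most half its total
variation. Therefore
\[
\Big|\int(V_r-\Veff)|\psi|^2dy\Big|
=\Big|\int V_r\,\big(|\psi|^2-\nu(x)\big)\,dy\Big|
\le m(x)\int|\psi||\partial_y\psi|\,dy.
\]
Inserting this in \eqref{difference} we obtain
\[
\big|\tilde t[\psi]-t_\sep[\psi]\big|
\le\int_{\cyl}\big(m(x)+2|w(x)|\big)\,|\psi|\,|\nabla\psi|,
\]
and \eqref{main} follows on $\mathcal{E}$ from Lemma \ref{weight} and
\eqref{norms}.

Together with \eqref{coercive2} and Young's inequality, this gives
$\|V_r^{1/2}\psi\|^2\le\frac13\|\nabla\psi\|^2+C(r)\|\psi\|^2$ on
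$\mathcal{E}$. Both inequalities extend to $\Sob(\cyl)$ by density, and the
KLMN theorem gives the last assertion.
\end{proof}

\subsection{Comparison of the eigenvalues}

Our error bound is
\begin{equation}\label{eta}
\eta_r:=4\kappa\sqrt r\,(\Lambda_r+1)=\mathcal{O}(r^{1/2}\ln^2r),
\qquad r\to0.
\end{equation}

\begin{proposition}\label{values}
{\rm (i)}. There is $r_0>0$ such that for all $r<r_0$, both parities $p$ and
all $n$,
\begin{equation}\label{uniform}
|\Et_n^p-E_n^p|\le\eta_r.
\end{equation}
The spectrum of $\Ht$ in $(-\infty,-\eta_r)$ consists of eigenvalues. They
are listed, with multiplicity and parity, by the $\Et_n^p$ in that interval.

{\rm (ii)}. For each fixed $n\ge1$ and all small $r$, we have $\Et_n^->e_n$.
\end{proposition}

\begin{proof}
(i). Take $r$ so small that $\delta:=4\kappa\sqrt r<1$ and
$1/(2r^2)\ge\Lambda_r$. The summands of \eqref{directsum} with $k\neq0$ are
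then non-negative, while all $E_n^p$ are negative. So the min-max values of
$t_\sep$ in the sector $p$ are the $E_n^p$.

Put $\Lambda:=\Lambda_r+1$. If $\|\psi\|=1$, then \eqref{coercive2} gives
\[
\|\nabla\psi\|^{3/2}\le1+\|\nabla\psi\|^2\le4(t_\sep[\psi]+\Lambda),
\]
and \eqref{main} yields
\[
(1-\delta)(t_\sep[\psi]+\Lambda)\le\tilde t[\psi]+\Lambda
\le(1+\delta)(t_\sep[\psi]+\Lambda).
\]
These inequalities pass to the min-max values in each sector. Hence
\[
|\Et_n^p-E_n^p|\le\delta(E_n^p+\Lambda)\le\delta\Lambda=\eta_r.
\]
In particular $\lim_{n\to\infty}\Et_n^p\ge-\eta_r$, which gives the
statement about the spectrum.

(ii). For small $r$ we have $\Et_n^-<-\eta_r$, so
$\Et_1^-,\dots,\Et_n^-$ are eigenvalues. Let $M$ be the span of $n$
corresponding orthonormal odd eigenfunctions, and let $\psi$ maximize
$t_\sep$ on the unit sphere of $M$. Then $\psi(0,y)=0$ for almost every $y$,
and Corollary \ref{closed}(ii) gives
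\[
e_n\le t_\sep[\psi]
=\tilde t[\psi]-\int_{\cyl}\Big(\frac1{|x|}-V_r\Big)|\psi|^2
<\tilde t[\psi]\le\Et_n^-.\qedhere
\]
\end{proof}

\section{The main theorem and final remarks}

It remains to express \eqref{uniform} in terms of energy windows. For
$S\subset\R$, let $S_\epsilon$ be the open $\epsilon$-neighborhood of $S$.
For $c<0$ put
\begin{equation}
c^*:=\begin{cases}
c&\text{if }c\notin\{e_1,e_2,\dots\},\\
c+\eta_r&\text{if }c\in\{e_1,e_2,\dots\}.
\end{cases}
\end{equation}

\begin{theorem}\label{mainthm}
Let $\eta_r=\mathcal{O}(r^{1/2}\ln^2r)$ be given by \eqref{eta}.

{\rm (i)}. Let $a<0$, $A:=\sigma(H_C)\cap(-\infty,a]$ and
$B:=\sigma(\Ht)\cap(-\infty,a^*]$. For all small $r$ and every
$\epsilon>\eta_r$,
\[
A\subset B_\epsilon,\qquad B\subset A_\epsilon.
\]
In particular, this holds for any fixed $\epsilon>0$ once $r$ is small
enough.

{\rm (ii)}. For small $r$, $\inf\sigma(\Ht)$ is a simple eigenvalue, and its
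eigenfunction is even in $x$ and in $y$. It tends to $-\infty$ as $r\to0$,
and
\[
|\inf\sigma(\Ht)-\inf\sigma(H_C)|\le\eta_r.
\]

{\rm (iii)}. Let $[a,b]\subset(-\infty,0)$ and $p=\pm$. For small $r$, the
operator $\Ht$ has as many eigenvalues of parity $p$ in $[a,b^*]$ as $H_C$
has in $[a,b]$. All of them are simple, and corresponding ones differ by at
most $\eta_r$. If $p=+$, one may always replace $b^*$ by $b$.

In particular, suppose that for all small $r$ exactly one eigenvalue $E_C$
of $H_C$ in $[a,b]$ has parity $p$. Then for small $r$ exactly one
eigenvalue $\Et$ of $\Ht$ in $[a,b^*]$ has parity $p$, and
$|\Et-E_C|\le\eta_r$. If $H_C$ has no other eigenvalue in $[a,b]$, then
$\Ht$ has no other in $[a,b^*]$.
\end{theorem}

\begin{proof}
Fix $c<0$. We claim that for small $r$, simultaneously for all $n$ and $p$,
\begin{equation}\label{window}
E_n^p<c\iff\Et_n^p<c,\qquad\quad E_n^p\le c\iff\Et_n^p\le c^*.
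\end{equation}
Set $e_0:=-\infty$. We use Propositions \ref{spectrum} and \ref{values} in
three cases.
\begin{enumerate}
\item $e_n<c$. There are finitely many such $n$, and both $E_n^p$ and
$\Et_n^p$ tend to $e_n$. All four inequalities hold for small $r$.

\item $e_n>c$. If $N$ is the least such index, then $E_n^p\ge e_N$ and
$\Et_n^p\ge e_N-\eta_r$. All four inequalities fail once $2\eta_r<e_N-c$.

\item $e_n=c$. In the odd sector, $E_n^-=c<\Et_n^-\le c^*$. In the even
sector, $E_n^+>c+2\eta_r$ for small $r$, because $\eta_r|\ln r|\to0$; hence
$\Et_n^+>c^*$.
\end{enumerate}
This proves \eqref{window}, and shows that no $\Et_n^+$ lies in $(c,c^*]$.
Also $c^*<-\eta_r$ for small $r$, so the min-max values list both spectra in
$(-\infty,c^*]$.

(i). By \eqref{window} with $c=a$, the sets $A$ and $B$ are indexed by the
same pairs $(n,p)$. Now apply \eqref{uniform}.

(ii). We have $E_0^+\to-\infty$ and $|\Et_0^+-E_0^+|\le\eta_r$. Every other
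min-max value of either operator is at least $e_1-\eta_r$. This proves
everything except the symmetry. If $\psi$ is a normalized ground state of
$\Ht$, then so is $|\psi|$, because $|\nabla|\psi||\le|\nabla\psi|$. The
reflections of $|\psi|$ in $x$ and in $y$ are non-negative normalized ground
states too. By simplicity they equal $|\psi|$, and $\psi$ is a multiple of
$|\psi|$.

(iii). Use the first equivalence in \eqref{window} with $c=a$, and the
second with $c=b$. They give
\[
E_n^p\in[a,b]\iff\Et_n^p\in[a,b^*],
\]
and for $p=+$ the star can be dropped. The bound on the differences is
\eqref{uniform}. Only finitely many $n$ occur, and values with different $n$
have different limits. For equal $n$ we have $E_n^+-E_n^->2\eta_r$ when $r$
is small. So all these eigenvalues are simple. The last assertion follows by
counting in both sectors.
\end{proof}

\noindent\textbf{Remark.} Theorem 5.1 of \cite{CDR} is stated without the
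stars and without a rate. The stars matter only in (i) with $a=e_n$, and in
(iii) with $b=e_n$ and $p=-$. In these cases they cannot be removed. Indeed,
$e_n\in\sigma(H_C)$ for every $r$. By cases 2 and 3 above, for small $r$ the
spectrum of $\Ht$ in $(-\infty,e_n]$ contains only values of index less than
$n$, and these stay at a positive distance from $e_n$. For example, when $r$
is small the interval $[-1,-\frac12]$ contains exactly one eigenvalue of
$H_C$ and no spectrum of $\Ht$. Theorem \ref{mainthm} thus contains the
original statement in every case in which it holds.

\medskip

The speed of convergence is raised as a question at the end of \cite{CDR}.
Estimate \eqref{uniform} gives one bound for all levels at once. We do not
claim that its exponent is optimal.

\end{document}
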